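\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\pp}[2]{\langle #1,#2\rangle}

\title{A short construction of the Weil representation for abelian schemes}
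\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note gives a short proof of A.~Polishchuk's theorem on the projective
action of a congruence subgroup on the derived category of an abelian scheme.
Let $A$ be an abelian scheme over $S$ with dual $\hat A$. Translations, and
tensor products with line bundles parametrized by $\hat A$, act on $\D^b(A)$
much as a Heisenberg group acts on functions. By analogy with \cite{Weil}, one
looks for an autoequivalence of $\D^b(A)$ inducing a given symplectic
automorphism
$$\begin{pmatrix}a&b\\ c&d\end{pmatrix}$$
of $\hat A\times_S A$. These automorphisms, taken together with a symmetric
lifting to the Heisenberg operators, form a group $\widehat{\SL}_2(A)$. The
condition that $c$ be divisible by $2$ defines a subgroup $\widehat\Ga_0(A)$.
The main theorem of \cite{P} (Theorem 4.9 of the arXiv version) says that if
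$S$ is connected, noetherian and normal, then a central extension of
$\widehat\Ga_0(A)$ by $\Z\times\Pic(S)$ acts faithfully on $\D^b(A)$. We prove
this, without the normality assumption, as Theorem \ref{main}.

The proof in \cite{P} attaches to each element an obstruction in the Brauer
group of $S$. When $c$ is an isogeny, the obstruction is computed from a finite
Heisenberg group over $\ker(c)$, and a calculation in a Witt group shows that it
vanishes if $\deg(c)$ is odd. Elements of $\widehat\Ga_0(A)$ have even $c$, so
they must be written as products of elements of that kind. This takes a passage
to the generic fiber, Zarhin's trick and the Zariski density of arithmetic
subgroups. The proof also relies on the theory over a field from \cite{Pthesis}.

We use none of these tools. The main observation is that {\it if $c$ is
divisible by $2$, then $a$ is automatically an isogeny of odd degree}. So after
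one Fourier transform every element of $\widehat\Ga_0(A)$ can be treated
directly, by means of a Heisenberg group of odd order over $\ker(a)$. There are
two further simplifications. The Schr\"odinger representation of this group is
given by an explicit formula, with no Brauer or Witt groups. And the
autoequivalence is recovered from a single object, the image of the
delta-function at zero, so that invertibility comes down to a count of
dimensions. Apart from textbook facts, we quote only Mukai's inversion theorem
and the local Stone--von Neumann theorem of Moret-Bailly. Both are stated below,
and both are inputs of the original proof as well.

Several ideas are borrowed. The use of a Schur lemma for kernels, and of
Schr\"odinger representations to build them, comes from \cite{Pthesis} and
\cite{P}. The statement of Theorem \ref{odd} is Theorem 2.3 of \cite{P}. Our
proof of it combines Mumford's duplication formalism \cite{Meq} with the
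normalization by determinants of even and odd parts, which is a known way to
linearize the Weil representation of a finite abelian group of odd order (see
\cite{Lad}, sect.~4). Canonical Schr\"odinger representations of ordinary finite
Heisenberg groups were constructed in \cite{GH} and \cite{Lys}. The bundle $E$
of section \ref{Weilsec} is a relative version of the simple semihomogeneous
bundles of \cite{Muk1}, which Orlov \cite{Orlov} used to construct equivalences
over an algebraically closed field. Its Fourier transform is a
lagrangian-invariant object in the spirit of \cite{PLI}. Related questions are
studied in \cite{LST}, over a normal base in characteristic zero and under an
extra hypothesis on semihomogeneous bundles, and in \cite{Lane}, over non-closed
fields.

Section \ref{Schr} deals with finite Heisenberg groups. In section \ref{kernels}
we reduce the construction of an autoequivalence to that of one object of
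$\D^b(A)$. In section \ref{Weilsec} we produce this object and deduce the
theorem.

Throughout, $S$ is a connected noetherian scheme, products are taken over $S$,
and $n$ is the relative dimension of $A$. We write $\D^b$ for the bounded derived
category of coherent sheaves, and all direct images, inverse images and tensor
products are derived. For a complex of vector spaces, $\dim$ means the total
dimension of its cohomology. As in \cite{P}, sheaves are written like functions.
Juxtaposition is the tensor product, $\int_z$ is the direct image along the
variable $z$, and $\pp{\xi}{x}$ is the normalized Poincar\'e bundle on
$\hat A\times A$. A formula containing variables asserts an isomorphism on the
product of the schemes over which they range. Substitutions and the usual
manipulations with integrals are justified by base change and the projection
formula. In this notation Mukai's theorem (\cite{Muk2}; see also \cite{Lau},
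Th\'eor\`eme 1.2.4) says that for any abelian scheme over a noetherian base the
Fourier transform
$$\D^b(A)\to\D^b(\hat A):\quad F\mapsto\int_y\pp{\xi}{y}F_y$$
is an equivalence.

\section{Schr\"odinger representations}\label{Schr}

Let $K$ be a finite flat commutative group scheme of order $r^2$ over $S$. A
central extension $G$ of $K$ by $\G_m$ is a {\it Heisenberg group of order
$r^2$} if its commutator pairing $\e:K\times K\to\G_m$ is perfect. (The existence
of such a pairing forces the order of $K$ to be a square.) We call $G$
{\it symmetric} if it has an automorphism $\iota$ inducing the identity on $\G_m$
and $-1$ on $K$. A {\it representation of weight $m$} is a vector bundle with an
action of $G$ in which $t\in\G_m$ acts by $t^m$. A {\it Schr\"odinger
representation} is one of weight $1$ and rank $r$.

\begin{thm}[\cite{MB}, Ch.~V, \S2, in particular 2.4.2]\label{SvN}
A Heisenberg group $G$ has a Schr\"odinger representation locally in the fppf
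topology of $S$. If $V$ is a Schr\"odinger representation and $R$ is any
representation of weight $1$, then the evaluation map
$V\ot\uHom_G(V,R)\to R$ is an isomorphism.
\end{thm}

It follows that $\uHom_G(V,R)$ is a vector bundle whose formation commutes with
base change. It also follows that any two Schr\"odinger representations are
locally isomorphic, and that their only automorphisms are scalars. These scalars
are what prevents one from gluing, and the next proof cancels them.

\begin{thm}\label{odd}
A symmetric Heisenberg group $G$ of odd order has a Schr\"odinger representation
over $S$.
\end{thm}

\begin{proof}
Since $K$ is killed by its order, multiplication by $2$ is an automorphism of
$K$. Hence $H=G/\mu_2$, whose commutator pairing is $\e^2$, is again a symmetric
Heisenberg group of order $r^2$. For $g\in G$ put $\nu(g)=g\,\iota(g)\in\G_m$.
Then
$$(gg')^2=\e(g',g)\,g^2g'^2,\qquad \nu(gg')=\e(g',g)^{-1}\nu(g)\nu(g').$$
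So $g\mapsto g^2\nu(g)$ is an endomorphism of $G$. It induces $t\mapsto t^4$ on
$\G_m$ and multiplication by $2$ on $K$, so it identifies $H/\mu_2=G/\mu_4$ with
$G$. Thus representations of $H$ of weight $2$ are the same thing as
representations of $G$ of weight $1$.

Suppose for the moment that $G$ and $H$ have Schr\"odinger representations $V$
and $W$. The group $H$ acts on $W\ot W$ in two ways, by $h\ot h$ and by
$h\ot\iota(h)$. Both actions have weight $2$, and they commute because $\iota$
induces $-1$ on $K$. We regard them as actions of $G$ of weight $1$. The first
also gives actions on $S^2W$ and $\Lambda^2W$. Using the first action, put
$$U=\uHom_G(V,W\ot W),\quad U^+=\uHom_G(V,S^2W),\quad
U^-=\uHom_G(V,\Lambda^2W).$$
By Theorem \ref{SvN} these are vector bundles of ranks $r$, $(r+1)/2$ and
$(r-1)/2$. The second action makes $U$ a Schr\"odinger representation of $G$.
Hence so is
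$$\mathbb V(V,W)=U\ot\det U^-\ot(\det U^+)^{-1},$$
where $G$ acts on the first factor only.

This construction commutes with base change and is functorial for isomorphisms
of pairs $(V,W)$. An automorphism of $(V,W)$ is a pair of scalars $(s,t)$. It
acts on $U$, $U^+$ and $U^-$ by $\lambda=s^{-1}t^2$, hence on $\mathbb V(V,W)$ by
$$\lambda^{1+\frac{r-1}{2}-\frac{r+1}{2}}=1.$$
So all isomorphisms between two pairs induce the same isomorphism between the
corresponding representations $\mathbb V$.

Now choose $(V,W)$ over an fppf covering $S'\to S$. Its two pull-backs to
$S'\times S'$ are locally isomorphic. By what we have just shown, the induced
local isomorphisms between the pull-backs of $\mathbb V(V,W)$ glue and satisfy
the cocycle condition. Therefore $\mathbb V(V,W)$ descends to $S$.
\end{proof}

\section{Intertwining kernels}\label{kernels}

Put $X=\hat A\times A$. For points $u=(\xi,x)$ and $u'=(\xi',x')$ of $X$ put
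$\BB_{u,u'}=\pp{\xi}{x'}$. The group $\SL_2(A)$ consists of the automorphisms
$$\bar g(\xi,x)=(a\xi+bx,\ c\xi+dx)$$
of the abelian scheme $X$ which preserve $\BB_{u,u'}\BB_{u',u}^{-1}$.
Equivalently,
$\bar g^{-1}=\left(\begin{smallmatrix}\hat d&-\hat b\\ -\hat c&\hat a
\end{smallmatrix}\right)$. In particular,
\begin{equation}\label{sympl}
\hat da-\hat bc=1,\qquad \hat ac=\hat ca .
\end{equation}
An element of $\widehat{\SL}_2(A)$ is a pair $g=(\bar g,N)$, where
$\bar g\in\SL_2(A)$ and $N$ is the class of a symmetric line bundle on $X$,
rigidified along the zero section, such that
\begin{equation}\label{N}
N_{u+u'}N_u^{-1}N_{u'}^{-1}\simeq\BB_{\bar gu,\bar gu'}\BB_{u,u'}^{-1}.
\end{equation}
The group law is $(\bar g,N)(\bar g',N')=(\bar g\bar g',N'\ot\bar g'^*N)$. If $L$
and $M$ are the restrictions of $N$ to $\hat A$ and $A$, then
$N_u\simeq L_\xi M_x\pp{bx}{c\xi}$, and \eqref{N} amounts to $\phi_L=\hat ac$,
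$\phi_M=\hat db$. So this is the group of triples $(\bar g,L,M)$ defined in
\cite{P}.

By a {\it kernel} we mean a perfect complex $\KK$ on $A\times A$. It defines a
functor $\Phi_\KK:F\mapsto\KK F$ on $\D^b(A)$, where
$(\KK F)_y=\int_z\KK_{y,z}F_z$. Kernels are composed by the rule
$(\KK\KK')_{y,z}=\int_w\KK_{y,w}\KK'_{w,z}$, with unit $\OO_\Delta$, and
invertible kernels give autoequivalences. Let $\de_z$ be the structure sheaf of a
point $z$ of $A$. For a variable point $z$ we have $(\KK\de_z)_y=\KK_{y,z}$, so a
kernel is the same thing as the family $\KK\de_z$.

The Heisenberg operators are the family of kernels $T_u$, $u\in X$, given by
$$T_u\de_z=\pp{\xi}{z}^{-1}\de_{z-x},\qquad\text{that is,}\qquad
(T_uF)_y=\pp{\xi}{y+x}^{-1}F_{y+x}.$$
They satisfy $T_uT_{u'}\simeq\BB_{u,u'}T_{u+u'}$. For $g\in\widehat{\SL}_2(A)$ put
$T^g_u=N_uT_{\bar gu}$. By \eqref{N} these kernels obey the same rule:
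\begin{equation}\label{Heis}
T^g_uT^g_{u'}\simeq\pp{\xi}{x'}\,T^g_{u+u'}.
\end{equation}

\begin{defi}
A kernel $\KK$ is {\it of type $g$} if $\KK T_u\simeq T^g_u\KK$.
\end{defi}

We ask only that an isomorphism exist on $X\times A\times A$, and impose no
cocycle condition on it. The composition of kernels of types $g$ and $g'$ has
type $gg'$. The inverse of an invertible kernel of type $g$ has type $g^{-1}$.
Writing $\bar gu=(\xi_1,x_1)$, we can spell out the definition as
\begin{equation}\label{type}
\pp{\xi_1}{y}\pp{\xi}{z}^{-1}\KK_{y-x_1,z-x}\simeq N_u\KK_{y,z}.
\end{equation}
Dualizing \eqref{type} shows that if $\KK$ has type $g$, then the kernel
$\KK^\dagger_{y,z}=(\KK_{z,y})^\vee$ has type $g^{-1}$.

\begin{lem}\label{Schur}
Every kernel of type $1$ is isomorphic to $C\ot\OO_\Delta$ for a perfect complex
$C$ on $S$, unique up to isomorphism. It is invertible if and only if
$\dim C_s=1$ for all geometric points $s$ of $S$, that is, if and only if $C$ is
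a shifted line bundle.
\end{lem}

\begin{proof}
Put $F=\KK\de_0$ and $C=\int_yF_y$. Taking $\xi=0$, $x=z$ in \eqref{type} gives
$\KK_{y,z}\simeq F_{y-z}$. Taking $x=z=0$ gives $\pp{\xi}{y}F_y\simeq F_y$.
Integrating the latter over $y$, we see that the Fourier transform of $F$ is the
pull-back of $C$ to $\hat A$. This is also the Fourier transform of $C\ot\de_0$.
By Mukai's theorem $F\simeq C\ot\de_0$, so $\KK\simeq C\ot\OO_\Delta$. The formula
for $C$ gives its uniqueness.

If $\KK$ is invertible, its inverse has type $1$. Then $C\ot C'\simeq\OO_S$ for
some $C'$, and so $\dim C_s=1$. By Nakayama's lemma and the connectedness of $S$,
a perfect complex with this property is a shifted line bundle. A shifted line
bundle clearly gives an invertible kernel.
\end{proof}

The object $\de_0$ is fixed by the operators $T_{(\xi,0)}$, and the operators
$T_{(0,x)}$ produce all the $\de_z$ from it. This suggests the following way of
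constructing kernels.

\begin{prop}\label{vacuum}
Let $g\in\widehat{\SL}_2(A)$, and let $F$ be a perfect complex on $A$ such that
\begin{enumerate}
\item[(i)] $T^g_{(\xi,0)}F\simeq F$ on $\hat A\times A$;
\item[(ii)] $\dim\Ext^*(F_s,F_s)=2^n$ for every geometric point $s$ of $S$.
\end{enumerate}
Then the kernel defined by $\KK\de_z=T^g_{(0,-z)}F$ is invertible and of type $g$.
\end{prop}

\begin{proof}
Using \eqref{Heis} twice and then (i), we get
$$T^g_u\KK\de_z\simeq\pp{\xi}{z}^{-1}T^g_{(0,x-z)}T^g_{(\xi,0)}F
\simeq\pp{\xi}{z}^{-1}\KK\de_{z-x}\simeq\KK T_u\de_z .$$
So $\KK$ has type $g$. Hence $\KK^\dagger\KK$ has type $1$, and
$\KK^\dagger\KK\simeq C\ot\OO_\Delta$ by Lemma \ref{Schur}. Restrict this
isomorphism to the point $(0,0)$ over $s$. The left side becomes
$R\Ga(A_s,F_s^\vee\ot F_s)$, of dimension $2^n$ by (ii). The Koszul resolution of
$\OO_\Delta$ shows that the right side has dimension $2^n\dim C_s$. Thus $C$ is a
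shifted line bundle, and $\KK'=C^{-1}\ot\KK^\dagger$ is a left inverse of $\KK$.

The kernel $\KK\KK'$ also has type $1$, so $\KK\KK'\simeq C'\ot\OO_\Delta$ for
some $C'$. Composing with $\KK'$ on the left and $\KK$ on the right gives
$\OO_\Delta\simeq C'\ot\OO_\Delta$. So $\KK'$ is a right inverse too.
\end{proof}

\section{The action on the derived category}\label{Weilsec}

Let $\widehat\Ga_0(A)\subset\widehat{\SL}_2(A)$ be the subgroup of elements with
$c\in2\Hom(\hat A,A)$. Fix $g\in\widehat\Ga_0(A)$.

\begin{lem}\label{oddisog}
The endomorphism $a$ of $\hat A$ is an isogeny of odd degree.
\end{lem}

\begin{proof}
Since $c$ kills the $2$-torsion subgroup scheme $\hat A_2$, the map
$\hat da=1+\hat bc$ is the identity on $\hat A_2$. Hence
$\ker(a)\cap\hat A_2=0$. So on each geometric fiber $\ker(a)$ contains no nonzero
abelian subvariety, and is therefore finite. Its $2$-primary part is trivial, so
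its order is odd.
\end{proof}

Thus $K=\ker(a)$ is finite and flat of odd order. By \eqref{N} there is an
isomorphism
\begin{equation}\label{mu}
\mu_{\zeta,\xi}:\ L_{\zeta+\xi}\simeq L_\zeta L_\xi\pp{a\zeta}{c\xi}
\end{equation}
on $\hat A\times\hat A$, which we normalize along the zero section. Two normalized
isomorphisms between the same line bundles on an abelian scheme coincide. In
particular $\mu$ is associative: the two ways of expanding
$L_{\zeta+\zeta'+\zeta''}$ agree.

For $k\in K$ the bundle $\pp{ak}{c\xi}$ is canonically trivial, so $\mu$ gives an
isomorphism $L_k^{-1}L_\xi^{-1}\simeq L_{k+\xi}^{-1}$. By associativity, this
makes the $\G_m$-torsor $G$ of $L^{-1}|_K$ a central extension of $K$ by $\G_m$.
It also defines an action of $G$ on $L^{-1}$, of weight $1$, covering the action
of $K$ on $\hat A$ by translations. In other words, $G$ is the part of the Mumford
group of $L^{-1}$ lying over $K$.

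\begin{lem}\label{G}
$G$ is a symmetric Heisenberg group.
\end{lem}

\begin{proof}
The normalized isomorphism $[-1]^*L\simeq L$ is compatible with $\mu$, so it
gives the automorphism $\iota$.

By \eqref{sympl}, $c$ maps $K$ to $\ker(\hat a)$, and $-\hat bc$ is the identity
on $K$. Since $\deg\hat a=\deg a$, the map $c:K\to\ker(\hat a)$ is an isomorphism.
The normalized isomorphisms $\mu_{\zeta,\xi}$ and $\mu_{\xi,\zeta}$ differ by the
composition of the canonical isomorphisms
$$\pp{a\zeta}{c\xi}\simeq\pp{\zeta}{\hat ac\xi}=\pp{\zeta}{\hat ca\xi}
\simeq\pp{a\xi}{c\zeta}.$$
For $\zeta,\xi\in K$ all four terms are canonically trivial. The last isomorphism
respects the trivializations, since both come from $a\xi=0$. The first is, by
definition, multiplication by the value at $(\zeta,c\xi)$ of the Weil pairing
$e_a:\ker(a)\times\ker(\hat a)\to\G_m$, up to inversion. So the commutator pairing
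of $G$ is $e_a(\zeta,c\xi)^{\pm1}$. It is perfect because $e_a$ is perfect
(\cite{Mum}, \S15, Theorem 1, applied to the fibers).
\end{proof}

\begin{prop}\label{exist}
There is an invertible kernel of type $g$.
\end{prop}

\begin{proof}
Let $r^2=\deg a$. By Lemmas \ref{oddisog} and \ref{G} and Theorem \ref{odd}, the
group $G$ has a Schr\"odinger representation $V$ over $S$. The bundle
$R=a_*(L^{-1})$ on $\hat A$ has rank $r^2$ and is a representation of $G$ of
weight $1$. By Theorem \ref{SvN}, applied over the base $\hat A$,
\begin{equation}\label{VE}
a_*(L^{-1})\simeq V\ot E,
\end{equation}
where $E=\uHom_G(V,R)$ is a vector bundle of rank $r$ on $\hat A$. We shall check
that its Fourier transform $F_y=\int_\eta\pp{\eta}{y}E_\eta$ satisfies the
conditions of Proposition \ref{vacuum}.

Rewrite \eqref{mu} as
$L_\zeta^{-1}\simeq L_\xi\pp{a\zeta}{c\xi}L_{\zeta+\xi}^{-1}$. By associativity,
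this isomorphism commutes with the action of $G$ in the variable $\zeta$. Its
direct image under $\zeta\mapsto\eta=a\zeta$ is a $G$-isomorphism
$R_\eta\simeq L_\xi\pp{\eta}{c\xi}R_{\eta+a\xi}$. Applying $\uHom_G(V,\cdot)$ we
obtain
\begin{equation}\label{E}
E_\eta\simeq L_\xi\pp{\eta}{c\xi}E_{\eta+a\xi}.
\end{equation}
Condition (i) follows, since $T^g_{(\xi,0)}=L_\xi T_{(a\xi,c\xi)}$ and hence
$$(T^g_{(\xi,0)}F)_y\simeq\int_\eta L_\xi\pp{\eta-a\xi}{y+c\xi}E_\eta
\simeq\int_\eta\pp{\eta}{y}L_\xi\pp{\eta}{c\xi}E_{\eta+a\xi}\simeq F_y .$$

To check (ii), we restrict to a geometric fiber and drop $s$ from the notation.
There \eqref{VE} gives $a_*(L^{-1})\simeq E^{\oplus r}$, and \eqref{E} with
$\eta=0$ gives $a^*E\simeq(L^{-1})^{\oplus r}$. Therefore
$$\Ext^*(E,E)^{\oplus r}\simeq\Ext^*(E,a_*(L^{-1}))\simeq\Ext^*(a^*E,L^{-1})
\simeq H^*(\hat A,\OO)^{\oplus r}.$$
So $\Ext^*(E,E)$ has dimension $2^n$. By Mukai's theorem, so does $\Ext^*(F,F)$.
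\end{proof}

As in \cite{P}, a {\it faithful action} of a group on a category means an
injective homomorphism to the group of isomorphism classes of autoequivalences.

\begin{thm}\label{main}
Let $A$ be an abelian scheme over a connected noetherian scheme $S$. The pairs
$(g,\KK)$, where $g\in\widehat\Ga_0(A)$ and $\KK$ is the isomorphism class of an
invertible kernel of type $g$, form a central extension of $\widehat\Ga_0(A)$ by
$\Z\times\Pic(S)$. The map $(g,\KK)\mapsto\Phi_\KK$ is a faithful action of this
extension on $\D^b(A)$.
\end{thm}

\begin{proof}
The pairs form a group under composition. It maps onto $\widehat\Ga_0(A)$ by
Proposition \ref{exist}. By Lemma \ref{Schur}, the pairs with $g=1$ correspond to
shifted line bundles on $S$. They form a copy of $\Z\times\Pic(S)$, which is
central by the projection formula.

It remains to prove faithfulness. Suppose that $\Phi_\KK\simeq\id$. Then
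$\KK\de_0\simeq\de_0$, so
$$\KK\de_z\simeq\KK T_{(0,-z)}\de_0\simeq T^g_{(0,-z)}\de_0\simeq M_{-z}\de_{dz}.$$
As $M$ is symmetric, this means that $\Phi_\KK=d_*(M\ot\cdot)$. Let $p$ be a
closed point of $A$, and let $Z=\Spec(\OO_{A,p}/\mathfrak m_p^k)$ with $k\ge1$. We
have an isomorphism $d_*(M|_Z)\simeq\OO_Z$, so $d(p)=p$. This isomorphism is
$\OO_A$-linear, and by naturality it commutes with multiplication by functions on
$Z$. Hence $d^*f=f$ on $Z$ for every $f\in\OO_{A,p}$. So the closed subscheme
$\ker(d-1)$ contains every such $Z$, and $d=1$ by Krull's intersection theorem.
Next, $M\simeq\Phi_\KK(\OO_A)\simeq\OO_A$, so $\KK\simeq\OO_\Delta$.

Now \eqref{type} reads
$\pp{\xi_1}{y}\pp{\xi}{z}^{-1}(\OO_\Delta)_{y-x_1,z-x}\simeq
N_u(\OO_\Delta)_{y,z}$. Comparing scheme-theoretic supports gives $x_1=x$, and
then $\pp{\xi_1-\xi}{z}\simeq N_u$. Setting $z=0$ shows that $N$ is trivial, and
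it follows that $\xi_1=\xi$. Thus $g=1$.
\end{proof}

We also recover Corollary 4.10 of \cite{P}. Let $\Ga(A,2)\subset\SL_2(A)$ be the
subgroup of matrices in which both $b$ and $c$ are divisible by $2$.

\begin{cor}
A central extension of $\Ga(A,2)$ by $\Z\times\Pic(S)$ acts faithfully on
$\D^b(A)$.
\end{cor}

\begin{proof}
It suffices to lift $\Ga(A,2)$ to a subgroup of $\widehat\Ga_0(A)$. By
\eqref{sympl}, the right side of \eqref{N} is the symmetric biextension
$$\mathcal Q^{\bar g}_{u,u'}=
\pp{a\xi}{c\xi'}\pp{bx}{dx'}\pp{bx}{c\xi'}\pp{bx'}{c\xi}.$$
Each factor involves $b$ or $c$. So for $\bar g\in\Ga(A,2)$ it has a square root
$\mathcal R^{\bar g}$ in the group $\Hom(X,\hat X)$ of biextensions. This group is
torsion-free. Hence $\mathcal R^{\bar g}$ is unique and symmetric, and it inherits
from $\mathcal Q^{\bar g}$ the identity
$\mathcal R^{\bar g\bar g'}\simeq
\mathcal R^{\bar g'}\ot(\bar g'\times\bar g')^*\mathcal R^{\bar g}$. The line
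bundle $N_u=\mathcal R^{\bar g}_{u,u}$ is then symmetric and satisfies \eqref{N},
and $\bar g\mapsto(\bar g,N)$ is a homomorphism.
\end{proof}

\begin{rem}
The divisibility of $c$ entered the proof of the theorem only through Lemma
\ref{oddisog}. So Theorem \ref{main} holds, with the same proof, for the subgroup
of $\widehat{\SL}_2(A)$ generated by all elements in which $a$ is an isogeny of
odd degree. We do not address the question, raised in \cite{P}, of whether it
always holds for the whole of $\widehat{\SL}_2(A)$.
\end{rem}

\end{document}
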